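\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{stat}{}[section]
\newenvironment{theorem}{\begin{stat}{\bf Theorem.}}{\end{stat}}
\newenvironment{lemma}{\begin{stat}{\bf Lemma.}}{\end{stat}}
\newenvironment{proposition}{\begin{stat}{\bf Proposition.}}{\end{stat}}
\newenvironment{corollary}{\begin{stat}{\bf Corollary.}}{\end{stat}}
\newenvironment{definition}{\begin{stat}{\bf Definition.}}{\end{stat}}
\newenvironment{conjecture}{\begin{stat}{\bf Conjecture.}}{\end{stat}}
\newenvironment{remark}{\begin{stat}{\bf Remark.}\rm}{\end{stat}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Si}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\title{Proper holomorphic maps onto domains with $C^1$ boundary}
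\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32H35, 32H40, 32T15}
\keywords{proper holomorphic map, ramification, strictly pseudoconvex domain, scaling}

\begin{document}

\begin{abstract}
Let $\Omega\subset\C^n$, $n\geq 2$, be a bounded strictly pseudoconvex domain with $C^2$ boundary, and let $f$ be a proper holomorphic map from $\Omega$ onto a bounded domain in $\C^n$ with $C^1$ boundary. We prove that $f$ is unbranched and extends H\"older continuously to $\overline\Omega$. In particular a proper holomorphic map from the ball onto such a domain is biholomorphic. Since branching does occur for Lipschitz targets, this settles the question of how much smoothness the unbranching theorem of Diederich and Forn{\ae}ss requires of the target.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Let $f\colon\Omega\to\Omega'$ be a proper holomorphic map between bounded domains in $\C^n$, $n\geq 2$. It is a finite branched covering, and a long series of works \cite{Ale77, Pin78, DF82, Bel84} (see the surveys \cite{Bed84, PSS17}) has identified strict pseudoconvexity as an obstruction to branching. Pinchuk \cite{Pin78} proved that $f$ is unbranched when both domains are strictly pseudoconvex with $C^2$ boundary. For infinitely smooth boundaries, Diederich and Forn{\ae}ss removed the condition on the Levi form of the target.

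\begin{theorem}\label{thmDF} \cite{DF82}
Suppose that $\Omega$ and $\Omega'$ have $C^\infty$ boundary and that $\Omega$ is strictly pseudoconvex. Then $f$ is unbranched.
\end{theorem}

Some smoothness of $\Omega'$ is needed. The map $(z,w)\mapsto(z^2,w)$ sends the ball onto the domain $\{|z|+|w|^2<1\}$, which is convex and so has Lipschitz boundary. More generally, every finite unitary reflection group gives a proper map from the ball onto a domain in $\C^n$, and Rudin \cite{Rud82} showed that up to biholomorphisms there are no others. The standard models of these quotients have corners. But a biholomorphism need not extend to the boundary, so the corners might disappear in another model. To our knowledge it was not known, even when $\Omega$ is the ball, whether the target of a branched map can have $C^1$ boundary. We prove that it cannot.

\begin{theorem}\label{thmmain}
Let $\Omega\subset\C^n$, $n\geq2$, be a bounded strictly pseudoconvex domain with $C^2$ boundary, and let $\Omega'\subset\C^n$ be a bounded domain with $C^1$ boundary.

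Then every proper holomorphic map $f\colon\Omega\to\Omega'$ is an unbranched covering.
\end{theorem}

No boundary regularity of $f$ is assumed. For the ball $\B$ we obtain an extension of Alexander's theorem \cite{Ale77}.

\begin{corollary}\label{corball}
Let $n\geq2$. Every proper holomorphic map from $\B$ onto a bounded domain in $\C^n$ with $C^1$ boundary is biholomorphic. In particular the quotient of $\B$ by a non-trivial finite unitary reflection group is not biholomorphic to such a domain.
\end{corollary}

\subsection{Technique and generalisations}

A $C^1$ boundary has no Levi form, so we work with its tangent planes only. We rescale $\Omega$ to the ball by Pinchuk's method. Small translations of $\Omega'$ lift to correspondences on $\Omega$, and these converge to the flow of a vector field on the ball, which we call a limit field. The idea of obtaining a flow from translations after rescaling is due to Frankel \cite{Fra89} for convex domains; limits of correspondences were studied by Klingenberg and Pinchuk \cite{KP91}.

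The proof of Theorem \ref{thmmain} then has two parts. We first find a boundary point of the ramification locus near which every limit field is the vertical translation of the Siegel domain. We then compare the derivatives of $f^{-1}$ along and across the branch locus. Their quotient is a meromorphic function on a disc whose boundary values vanish on a set of positive measure, which contradicts Privalov's uniqueness theorem.

Once $f$ is known to be unbranched we can determine all the limit fields, and this controls $f$ at the boundary.

\begin{theorem}\label{thmholder}
In the situation of Theorem \ref{thmmain}, the map $f$ extends to $\overline\Omega$ as a H\"older continuous map of every exponent less than $1/2$.
\end{theorem}

The usual route to H\"older extension is a lower bound for the Kobayashi metric of the target, which requires strict pseudoconvexity or a condition of finite type there; see \cite{PSS17, Suk20, BH26}. Here nothing of this kind is assumed on $\Omega'$. Instead we measure the rate at which parallel normal lines approach each other, as Zimmer \cite{Zim19} does for convex domains.

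Our search for a good boundary point uses the whole ramification locus. We expect that Theorem \ref{thmmain} also has a local form, which we do not prove.

\begin{conjecture}
Let $f\colon\Omega\to\Omega'$ be a proper holomorphic map between bounded pseudoconvex domains in $\C^n$, $n\geq2$, with $C^1$ boundary. If $\partial\Omega$ is $C^2$ and strictly pseudoconvex near $p$, then $p$ is not in the closure of the ramification locus.
\end{conjecture}

\section{Notation and basic results}

Throughout, $f\colon\Omega\to\Omega'$ is as in Theorem \ref{thmmain} and $R:=\{\det df=0\}$. We fix a $C^2$ defining function $\delta$ of $\Omega$, positive on $\Omega$, such that $-\delta$ is strictly plurisubharmonic near $\overline\Omega$. The complete K\"ahler metric with potential $-\log\delta$ is
$$
\|v\|^2=\frac{-\partial\bar\partial\delta(v,\bar v)}{\delta}+\frac{|\partial\delta(v)|^2}{\delta^2},
$$
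and $B(x)$ is its closed ball of centre $x$ and radius one. The Euclidean norm is $|v|$.

We write $\Omega'=\{r>0\}$ with $r\in C^1(\C^n)$ and $dr\neq0$ on $\partial\Omega'$. Let $\nu(y)\in\C^n$ be the gradient of $r$ at $y$, and set $\ell_y:=2\partial r_y$. Thus $dr_y=\re\ell_y$ and $\ell_y(\nu(y))=|\nu(y)|^2$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Barriers and correspondences}

The function $y\mapsto\min\{\delta(x): f(x)=y\}$ is positive and plurisuperharmonic on $\Omega'$, and it tends to zero at the boundary. Hence $\Omega'$ is pseudoconvex. By a chain of balls, a positive superharmonic function on a Lipschitz domain is bounded below by a multiple of a power of the boundary distance. So there is $\gamma>0$ such that
\begin{equation}\label{upper}
r\circ f\leq C\delta^{2\gamma}.
\end{equation}
Harrington's theorem \cite{Har08}, which holds on every bounded pseudoconvex Lipschitz domain, provides $\eta>0$ and a plurisuperharmonic function $u$ on $\Omega'$ with
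\begin{equation}\label{harrington}
c\,r^\eta\leq u\leq C r^\eta .
\end{equation}
The Hopf lemma applied to $u\circ f$ gives
\begin{equation}\label{lower}
r\circ f\geq c\,\delta^{1/\eta}.
\end{equation}

A proper correspondence on $\Omega$ is an analytic set $\Gamma\subset\Omega\times\Omega$ of pure dimension $n$ whose two projections are proper. We view it as a holomorphic map $x\mapsto\Gamma(x)$ to a symmetric power $\Sym^d\Omega$. The next lemma belongs to the theory of Bedford and Bell \cite{BB85}; we include a proof.

\begin{lemma}\label{lemcorr}
A proper correspondence on $\Omega$ extends to a continuous map $\overline\Omega\to\Sym^d\overline\Omega$. An irreducible proper correspondence on $\B$ is the graph of an automorphism.
\end{lemma}

\begin{proof}
The Hopf lemma for $\min\{\delta(x'):x'\in\Gamma(x)\}$, and the same argument for the inverse correspondence, show that $\delta(x')$ and $\delta(x)$ are comparable on $\Gamma$. For a function $P$ set $P_*(x):=\sum_{x'\in\Gamma(x)}P(x')$. If $P$ is a polynomial, strict plurisubharmonicity gives $|dP_*|^2\leq -C\Delta\delta_*$. We integrate over a Euclidean ball of radius $c\delta(x)$, on which $0<\delta_*\leq C\delta(x)$, and obtain $|dP_*|^2\leq C/\delta$. So every $P_*$ extends continuously, which proves the first statement.

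Now let $\Omega=\B$. The discriminant of the values of a general linear form on $\Gamma(x)$ is continuous on $\overline\B$ and not identically zero, so it is non-zero at some boundary point. Near this point a branch of $\Gamma$ is a non-constant holomorphic map, continuous up to the sphere and sending it into the sphere. Such a map is smooth up to the boundary \cite{PT89}, and therefore extends to an automorphism \cite{Ale74}.
\end{proof}

\subsection{Positive vector fields}

We identify $\B$, by the Cayley transform, with
$$
\Si:=\{(z,w)\in\C^{n-1}\times\C:\ \delta_0:=\re w-|z|^2>0\}.
$$
Set $o:=(0,1)$ and $N:=\partial/\partial w$. The metric and the balls $B(a)$ on $\Si$ are defined by $\delta_0$. Boundary points other than $\infty$ are called finite.

\begin{definition}
A non-zero holomorphic vector field $X$ on $\Si$ is positive if $\exp(itX)\in\Aut(\Si)$ for all $t\in\R$ and $\exp(tX)(\Si)\subset\Si$ for all $t\geq0$.
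\end{definition}

Here $\exp(tX)$ is a projective transformation for every $t\in\C$.

\begin{lemma}\label{lemnormal}
A positive field is conjugate under $\Aut(\Si)$ to one of the following, with all $\lambda_i\geq0$ and $c>0$:
$$
{\rm(E)}\quad -\sum_{i=1}^n\lambda_i\zeta_i\frac{\partial}{\partial\zeta_i}\ \mbox{ on }\B,
\qquad\qquad
{\rm(P)}\quad cN-\sum_{i=1}^{n-1}\lambda_iz_i\frac{\partial}{\partial z_i}\ \mbox{ on }\Si .
$$
In particular it is transversal to the complex tangent space at every boundary point where it does not vanish.
\end{lemma}

\begin{proof}
Up to conjugation, a one-parameter subgroup of $\Aut(\B)$ is either diagonal unitary, or the product of a group of rotations in $z$ with a commuting group of dilations or of Heisenberg translations of $\Si$ (see \cite{Gol99}). At imaginary time, dilations rotate $w$, and non-vertical translations send $\re w$ to $-\infty$. So these do not occur. In the remaining cases the condition $\exp(tX)(\Si)\subset\Si$ determines the signs.
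\end{proof}

For a non-zero field $X$, let $\kappa_X(a)$ be the integral over $B(a)$ of the angle between the complex lines $\C X$ and $\C N$. Angles and volumes refer to the metric of $\Si$.

\begin{lemma}\label{lemgap}
There exists $\eps_0>0$ such that a positive field $X$ is a positive multiple of $N$ as soon as $\kappa_X(o)=0$, or $\kappa_X(0,\tau)\leq\eps_0$ for all large $\tau>0$.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of $\Aut(\Si)$. If $gN\in\mathfrak g$ for a holomorphic function $g$, then $\re g=0$ on $\partial\Si$, so $g$ is constant because $n\geq2$. Thus for $Y\in i\mathfrak g\setminus0$ we have $\kappa_Y(o)=0$ only if $Y\in\R N$.

The dilations $(z,w)\mapsto(\sqrt\tau z,\tau w)$ are isometries preserving $\C N$. They pull $X$ back to $\sum_{k=-2}^2\tau^{k/2}X_k$, where $X_k\in i\mathfrak g$ is homogeneous and $X_{-2}\in\R N$. If $X_k$ is the last non-zero term, then $\kappa_X(0,\tau)\to\kappa_{X_k}(o)$ as $\tau\to\infty$. For $k>-2$ the function $Y\mapsto\kappa_Y(o)$ is continuous and positive on the unit sphere of the homogeneous part of degree $k$. Take $\eps_0$ smaller than these four minima.
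\end{proof}

\subsection{Rescaling and limit fields}

We recall Pinchuk's rescaling (see \cite{PSS17}). For $x$ near $\partial\Omega$, let $\pi(x)$ be the nearest boundary point. On a ball $U_x$ of fixed radius around $\pi(x)$ define a biholomorphism $A_x=(z,w)$ onto its image as follows. The function $\delta(x)w$ is the Levi polynomial of $\delta$ at $\pi(x)$, normalised so that its real part is the pluriharmonic part of the Taylor polynomial of order two. The map $\sqrt{\delta(x)}\,z$ is the orthogonal projection to the complex tangent space at $\pi(x)$, in coordinates orthonormal for the Levi form.

By Taylor's formula $A_x(\Omega\cap U_x)\subset\{\re w>c|z|^2\}$. As $\delta(x)\to0$ we have $\delta\circ A_x^{-1}/\delta(x)\to\delta_0$ in $C^2_{\rm loc}$, so the metrics converge. The line field $\C\nabla\delta$ converges to $\C N$, and
\begin{equation}\label{normalray}
A_x\big(\pi(x)+\tau(x-\pi(x))\big)\to(0,\tau)\qquad(\tau>0).
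\end{equation}

Set $s(x):=\min_{B(x)}r\circ f$. Given a sequence $(x_j)$ with $\delta(x_j)\to0$, we write
$$
A_j:=A_{x_j},\qquad f_j:=f\circ A_j^{-1},\qquad s_j:=s(x_j).
$$
After passing to a subsequence, $x_j\to p\in\partial\Omega$ and $f_j$ converges to a holomorphic map $f_\infty\colon\Si\to\partial\Omega'$. We do not know in advance that $f_\infty$ is constant. For $a\in\Si$ we abbreviate $\ell_{f_\infty(a)}$ to $\ell_a$.

We may also assume that the epigraphs of $h_j:=r\circ f_j/s_j$ converge to that of a lower semicontinuous function $h\colon\Si\to[0,\infty]$. This means that $\liminf h_j(a_j)\geq h(a)$ whenever $a_j\to a$, and that $h_j(a_j)\to h(a)$ for some such sequence. By the choice of $s_j$, the function $h$ is finite somewhere. The positive superharmonic functions $u\circ f_j/s_j^\eta$ are uniformly bounded away from zero near $o$, hence on every compact set. So by \eqref{harrington}, $h$ is locally bounded away from zero.

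\begin{proposition}\label{proplimit}
After passing to a subsequence, there are a positive field $X$, a holomorphic map $\xi\colon\Si\to(\C^n)^*$ and a function $\mu>0$ with $\ell_a=\mu(a)\xi_a$, such that the following holds.
\begin{enumerate}
\item[a)] For $v\in\C^n$ the fields $s_j(df_j)^{-1}(v)$ converge to $\xi(v)X$, locally uniformly outside a proper analytic subset of $\Si$.
\item[b)] The maps $f_\infty$ and $\xi$ are constant along the orbits of $X$.
\item[c)] We have $h\geq\mu T$, where $T(a)\in(0,\infty]$ is the time at which $t\mapsto\exp(-tX)a$ leaves $\Si$.
\end{enumerate}
We call $X$ a limit field of the sequence $(x_j)$.
\end{proposition}

\begin{proof}
{\em Step 1. Lifting the translations.} Since $r$ is $C^1$, we have locally uniformly
$$
r(f_j(a)+s_jv)/s_j=h_j(a)+\re\ell_a(v)+o(1).
$$
So on each compact subset of the connected open set
$$
\mathcal U:=\{(a,v)\in\Si\times\C^n:\ h(a)+\re\ell_a(v)>0\}
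$$
the points $f_j(a)+s_jv$ lie in $\Omega'$ for large $j$. Their fibres under $f$ define holomorphic maps to a symmetric power of $\Omega$. A subsequence converges to a map with values in the symmetric power of $\partial\Omega$, which is constant by strict pseudoconvexity. Hence a fixed number of points of the fibre tend to $p$, and the others stay away from $p$.

Apply $A_j$ and the Cayley transform to the points tending to $p$. The resulting maps are uniformly bounded, so a subsequence converges to a holomorphic map from $\mathcal U$ to a symmetric power of $\overline\B$. By the maximum principle, an irreducible component of its graph that meets $\mathcal U\times\partial\B$ is constant. Discarding such components we obtain a holomorphic map $\sigma$ from $\mathcal U$ to a symmetric power of $\Si$. For any $a_j\to a$, the points of $\sigma(a,v)$ are exactly the limits in $\Si$ of solutions $a_j'$ of
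\begin{equation}\label{lift}
f_j(a_j')=f_j(a_j)+s_jv.
\end{equation}
Consequently $a\in\sigma(a,0)$, and every $a'\in\sigma(a,v)$ satisfies
\begin{equation}\label{rules}
f_\infty(a')=f_\infty(a),\qquad h(a')\leq h(a)+\re\ell_a(v).
\end{equation}
Moreover $a\in\sigma(a',-v)$ if $(a',-v)\in\mathcal U$. By Liouville's theorem $\sigma(a,v)$ depends on $v$ only through $\ell_a(v)$.

Outside a proper analytic subset, the multiplicity $m$ of $a$ in $\sigma(a,0)$ is constant. Near a point of this open set $\Si^*$, let $b_j(a)$ be the barycentre of the $m$ solutions of $f_j(a')=f_j(a)$ close to $a$. The maps $b_j$ converge to the identity, so they are injective on a fixed neighbourhood for large $j$. As $b_j(a')=b_j(a)$, all these solutions equal $a$. Since $f_j$ is generically unramified, $m=1$.

So near $\Si^*\times\{0\}$ there is a holomorphic branch $\varphi$ of $\sigma$ with $\varphi(a,0)=a$, and it is the limit of single-valued solutions of \eqref{lift}. Differentiating, we see that $s_j(df_j)^{-1}$ converges on $\Si^*$ to $E:=\partial_v\varphi(\cdot,0)$, and that
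\begin{equation}\label{ode}
\partial_v\varphi(a,v)=E(\varphi(a,v)).
\end{equation}
If $E$ were zero, then $a\in\sigma(a,v)$ on all of $\mathcal U$. This contradicts \eqref{rules} at a point where $h$ is finite. Since $E(a)$ vanishes on $\ker\ell_a$, the continuous map $a\mapsto[\ell_a]\in\mathbb P^{n-1}$ is holomorphic where $E\neq0$, hence everywhere.

{\em Step 2. Construction of $\xi$.} On a small ball $W\Subset\Si$ choose $v$ with $\ell_a(v)\neq0$, and set $\theta(a):=\arg\ell_a(v)$. Choose $S_j\to0$ with $\sup_Wr\circ f_j=o(S_j)$. The open sets
$$
G_j:=\{(a,t)\in W\times\C:\ f_j(a)+S_jtv\in\Omega'\}
$$
are pseudoconvex. Therefore so is
$$
\bigcup_k{\rm int}\bigcap_{j\geq k}G_j=\{(a,t):\ \re(te^{i\theta(a)})>0\}.
$$
Through $t'=\exp(i\log t)$ this set covers $\{(a,t'):|\log|t'|-\theta(a)|<\pi/2\}$, which is then pseudoconvex as well. By Hartogs' criterion $\theta$ and $-\theta$ are plurisubharmonic, so $\theta$ is pluriharmonic. Thus $\ell_a$ is locally a positive multiple of a holomorphic covector. Such a covector is unique up to a positive constant, and $\Si$ is simply connected, so we get $\xi$ and $\mu$. We can now write $E(v)=\xi(v)X$ with $X$ a non-zero holomorphic field on $\Si^*$.

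{\em Step 3. Positivity of $X$.} Since $\Si$ is Stein there is a holomorphic map $e\colon\Si\to\C^n$ with $\xi(e)=1$. For real $t$ we have $(a,ite(a))\in\mathcal U$ for all $a$. For small real $t$, let $\Gamma_t$ be the irreducible component of $\{(a,a'):a'\in\sigma(a,ite(a))\}$ which contains the graph of $\varphi(a,ite(a))$ over a fixed small ball in $\Si^*$. Its first projection is proper.

By \eqref{rules} we have $\xi_{a'}=k\,\xi_a$ on $\Gamma_t$, where $k$ is positive and holomorphic, hence constant. Therefore
$$
a\in\sigma(a',-ite(a))=\sigma(a',-ikte(a')),
$$
and the second projection is proper too. By Lemma \ref{lemcorr}, $\Gamma_t$ is the graph of an automorphism. Differentiating at $t=0$ shows that $iX$ extends to an element of the Lie algebra of $\Aut(\Si)$.

Along a complex curve $t\mapsto\varphi(a,tv)$ the covector $\xi$ is again a positive holomorphic multiple of $\xi_a$, so it is constant. Hence \eqref{ode} gives $\varphi(a,v)=\exp(\xi_a(v)X)a$, and b) follows. By the identity principle
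\begin{equation}\label{flow}
\exp(\xi_a(v)X)a\in\sigma(a,v)\qquad\mbox{for all }(a,v)\in\mathcal U.
\end{equation}
Taking $v=te(a)$ with $t\geq0$ shows that $X$ is positive. Finally suppose that $h(a)<\infty$, and take $v=-te(a)$ with $t$ increasing to $h(a)/\mu(a)$. By \eqref{rules} we have $h(\exp(-tX)a)\to0$, so this point leaves every compact subset of $\Si$. This proves c).
\end{proof}

\begin{remark}\label{remvertical}
If $X$ is conjugate to a multiple of $N$, then $f_\infty$ is constant by b) and Liouville's theorem, and so is $\xi$.

Suppose that $X=cN$ and that $\sigma(o,0)$ is supported at $o$. If $a'\in\sigma(o,v)$ with $v$ small, then \eqref{lift} and \eqref{flow} give $a'-c\xi(v)N\in\sigma(a',-v)=\sigma(o,0)$. So $\sigma(o,v)$, which equals $\sigma(a',0)$, is supported at the single point $a'=o+c\xi(v)N$.
\end{remark}

\section{Proofs of the main results}

\begin{proposition}\label{propgood}
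Suppose that $R\neq\emptyset$. Then there is an open set $O\subset\partial\Omega$ meeting $\overline R$ such that every limit field of a sequence converging to a point of $O$ is a positive multiple of $N$.
\end{proposition}

\begin{proof}
For $x$ near $\partial\Omega$, let $\kappa(x)$ be the integral over $B(x)\setminus R$ of the angle between the lines $(df)^{-1}(\C\,\nu\circ f)$ and $\C\nabla\delta$, for the metric of $\Omega$. If $X$ is a limit field of $(x_j)$, then Proposition \ref{proplimit}~a) and dominated convergence give
\begin{equation}\label{kappa}
\kappa(A_j^{-1}a_j)\to\kappa_X(a)\qquad\mbox{whenever }a_j\to a\in\Si.
\end{equation}

{\em Step 1. Some sequence in $R$ has a multiple of $N$ as limit field.} The set $R$ has positive dimension, so it is not compact. By \eqref{upper} the function $s\delta^{-\gamma}$ is bounded. Choose $x_j\in R\cap\{\delta\leq1/j\}$ at which this function is at least half of its supremum on that set. Let $X$ be a limit field. We may assume that the sets $A_j(R)$ converge to a closed set $R_\infty\subset\Si$, which contains $o$. The choice of $x_j$ gives
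\begin{equation}\label{extremal}
\min_{B(a)}h\leq2\,\delta_0(a)^\gamma\qquad\mbox{for }a\in R_\infty\mbox{ with }\delta_0(a)<1.
\end{equation}

Suppose first that $X(p_0)\neq0$ at some finite boundary point $p_0$ in the closure of $R_\infty$. Both $X$ and $N$ are transversal to the complex tangent space at $p_0$ (Lemma \ref{lemnormal}), so $\kappa_X(a)\to0$ as $a\to p_0$. By \eqref{kappa} and a diagonal argument there is a sequence in $R$ along which $\delta$ and $\kappa$ tend to zero. By Lemma \ref{lemgap} its limit fields are multiples of $N$, as required.

It remains to exclude that $X$ vanishes at all such points $p_0$. We work in $\B$, where $X$ is polynomial. The maximum principle on the hypersurfaces $A_j(R)$ passes to $R_\infty$. Applying it to the coefficients of $X$, multiplied by an affine function whose only zero in $\overline\B$ is the point $\infty$, we get $X=0$ on $R_\infty$. So $X$ is of type (E), and $R_\infty$ lies in its zero set $\Lambda$, a linear section of $\B$.

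Around a point of $R_\infty$ choose a small polydisc $P'\times P''$, with $P''\subset\C$, such that $\Lambda$ misses $\overline{P'}\times\partial P''$. For large $j$ the hypersurface $A_j(R)$ is proper over $P'$ in this polydisc, so it surjects onto $P'$. The same then holds for $R_\infty$. Hence $\Lambda$ is a hyperplane section, and $R_\infty$ is open and closed in it. We may therefore assume that
$$
X=-\lambda\,\zeta_n\,\partial/\partial\zeta_n,\qquad R_\infty=\Lambda=\{\zeta_n=0\}.
$$

The exit time $T$ depends only on the distance to $\Lambda$, and $\xi$ does not depend on $\zeta_n$. So Proposition \ref{proplimit}~c) gives
\begin{equation}\label{hlower}
\min_{B(a)}h\geq c\,\Big(\max_{B(a)\cap\Lambda}|\xi|\Big)^{-1}\qquad(a\in\Lambda).
\end{equation}
By the Fatou--Kor\'anyi theorem \cite{Rud80}, the bounded map $f_\infty|_\Lambda$ has an admissible limit $q$ at some finite point $p_0\in\partial\Lambda$. Let $a$ tend to $p_0$ along a geodesic ray in $\Lambda$, parametrised by length $t$. On balls in $\Lambda$ of any fixed radius around $a$, the holomorphic function $g:=\xi(\nu(q))$ eventually satisfies $|\xi|\leq C|g|$, and its argument tends to zero. Hence $\|d\log g\|\to0$ there, and the right hand side of \eqref{hlower} is at least $e^{-o(t)}$. But $\delta_0(a)\leq Ce^{-ct}$, which contradicts \eqref{extremal}.

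{\em Step 2. Propagation towards the boundary.} Let now $x_j\in R$ be a sequence with limit field $cN$, and let $d$ be the Euclidean distance to $\partial\Omega$. For a large constant $M$ set
$$
O_j:=\{p\in\partial\Omega\cap U_{x_j}:|A_j(p)|<M\},\qquad
Q_j:=\{x\in\Omega:\ \pi(x)\in O_j,\ d(x)\leq d(x_j)\}.
$$
The function $1/(1+w)$ equals $1/2$ at $o$, and is small at the points of $\{\re w>c|z|^2\}$ of norm $M/2$. So by the maximum principle on $R$, the set $O_j$ meets $\overline R$ for large $j$.

We show that $\kappa\leq\eps_0$ on $Q_j$ for large $j$. Otherwise choose, along a subsequence, a point $x_j'\in Q_j\cap\{\kappa>\eps_0\}$ at which $d$ is at least half of its supremum on this set. By \eqref{kappa} the points $A_j(x'_j)$ leave every compact subset of $\Si$, so $d(x_j')/d(x_j)\to0$. Thus for each $\tau>2$ the point $\pi(x_j')+\tau(x_j'-\pi(x_j'))$ eventually lies in $Q_j$ and satisfies $\kappa\leq\eps_0$. By \eqref{normalray}, \eqref{kappa} and Lemma \ref{lemgap}, a limit field of $(x_j')$ is a multiple of $N$. Then $\kappa(x_j')\to0$ along a subsequence, a contradiction.

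Fix a large $j$ and set $O:=O_j$. Since $\kappa\leq\eps_0$ near every point of $O$, the same three facts give the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Suppose that $R\neq\emptyset$, and let $O$ be given by Proposition \ref{propgood}.

{\em Step 1. A totally ramified piece of $R$.} By Lemma \ref{lemcorr} the correspondence $\Gamma(x):=f^{-1}(f(x))$ extends continuously to $\overline\Omega$. Choose $p\in O\cap\overline R$ such that the multiplicity $m$ of $p$ in $\Gamma(p)$ is minimal. By continuity $m\geq2$.

We use holomorphic coordinates near $p$ in which $\Omega$ is strongly convex. Choose a small strongly convex domain $D\subset\Omega$ with $C^2$ boundary and balls $U_1\Subset U_2$ around $p$ with the following properties: we have $\Omega\cap U_2\subset D$ and $\partial\Omega\cap U_2\subset O$, and for $x\in\overline{\Omega\cap U_1}$ exactly $m$ points of $\Gamma(x)$ lie in $U_2$, the others lying outside $\overline{U_2}$. Denote these $m$ points by $\Gamma_0(x)$.

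For a linear form $L$ and $k\geq1$, the function $P(x):=\sum_{x'\in\Gamma_0(x)}L(x'-x)^k$ is holomorphic. By the minimality of $m$ it vanishes on $\overline R\cap\partial\Omega\cap U_1$. Take a real affine function $\chi$ with $\chi(p)=0$ and $\chi\leq-2$ on $\overline\Omega\cap\partial U_1$, and set $U_0:=U_1\cap\{\chi>-1\}$. The maximum principle for $|P|e^{M\chi}$ on $R\cap U_1$, with $M\to\infty$, shows that $P=0$ on $R\cap U_0$. So for $x\in R\cap U_0$ all the points of $\Gamma_0(x)$ equal $x$.

For such an $x$ and small $v\in\C^n$, let $x^1(v),\dots,x^m(v)$ be the solutions near $x$ of $f(x')=f(x)+v$. For a linear form $L$, to be chosen below, set
$$
\beta_x(v):=\frac1m\sum_ix^i(v),\qquad \tau_x(v):=\prod_iL\big(x^i(v)-\beta_x(v)\big).
$$
These are holomorphic in $v$. Their differentials at $v=0$, written $d\beta_x$ and $d\tau_x$, depend holomorphically on $x\in R\cap U_0$.

We call $x$ general if $f$ has the form $(t_1^m,t_2,\dots,t_n)$ in suitable coordinates at $x$ and $f(x)$. General points are dense in $R\cap U_0$. At a general point we have $d\tau_x\neq0$, provided that $L$ does not vanish on $\ker df_x$.

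{\em Step 2. The uniqueness argument.} We will use the following claim, whose proof is given at the end.

\smallskip
{\em There are a holomorphic disc $\phi\colon\D\to R\cap U_0$ through a general point, a meromorphic map $\alpha\colon\D\to(\C^n)^*$ and a set $I\subset\partial\D$ of positive measure, with the following property. Every sequence $\zeta_j$ tending nontangentially to a point of $I$ has a subsequence along which $x_j:=\phi(\zeta_j)$ converges to a point of $O$ and}
\begin{equation}\label{conormal}
|\alpha(\zeta_j)|\geq c,\qquad
|\alpha(\zeta_j)(v)|\leq C\sqrt{\delta(x_j)}\,|\alpha(\zeta_j)|\,|v|\quad\mbox{for }v\in\ker\partial\delta_{x_j}.
\end{equation}

Choose $L$ such that $d\tau_{\phi(\zeta)}$ is not identically zero. By Fatou's theorem we may shrink $I$ and fix $v_0\in\C^n$ so that, at each point of $I$, the map $f\circ\phi$ has a nontangential limit $q$ with $\ell_q(v_0)\neq0$. Consider the meromorphic function
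$$
H(\zeta):=\alpha(\zeta)\big(d\beta_{\phi(\zeta)}(v_0)\big).
$$

Let $\zeta_j$ and $x_j$ be as in the claim, set $\delta_j:=\delta(x_j)$, and let $n_j$ be the inner unit normal at $\pi(x_j)$. After passing to a subsequence, $(x_j)$ has a limit field $cN$. By Step 1, $\sigma(o,0)$ is the point $o$ with multiplicity $m$. By Remark \ref{remvertical} the $m$ points $A_j(x_j^i(s_jv))$ all converge to $o+c\xi(v)N$, uniformly for $v$ in a fixed small ball. Undoing the rescaling we obtain
$$
x_j^i(s_jv)=x_j+\delta_j\big(c'\ell_q(v)+o(1)\big)n_j+e_j^i(v),
$$
where $c'>0$, $e_j^i(v)\in\ker\partial\delta_{x_j}$ and $|e_j^i(v)|=o(\sqrt{\delta_j})$. By \eqref{conormal} and Cauchy's estimates in $v$,
$$
|H(\zeta_j)|\geq c\,\delta_j/s_j,\qquad |d\tau_{x_j}|=o\big(\delta_j^{m/2}/s_j\big).
$$
Since $m\geq2$, the meromorphic map $d\tau_{\phi}/H$ has nontangential limit zero at every point of $I$. By Privalov's uniqueness theorem it vanishes identically, contrary to the choice of $L$.

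{\em Proof of the claim for $n=2$.} Let $\phi$ be the universal covering of the normalisation of an irreducible component of the curve $R\cap U_0$. It has nontangential limits almost everywhere, and none of them lies on this component. So they lie in $\partial\Omega\cap U_0$ or in $\{\chi=-1\}$. The function $\chi\circ\phi$ is bounded, harmonic and greater than $-1$, so the first case occurs on a set $I$ of positive measure.

Let $x_j=\phi(\zeta_j)$ as in the claim, and rescale. For $a$ near $o$, let $b_j(a)$ be the barycentre of the $m$ solutions near $o$ of $f_j(a')=f_j(a)$. This map factors through $f_j$. By Remark \ref{remvertical} its limit fixes $o+tN$ for small $t$. So the kernel of $df_j$ at $A_j(x_j)$ stays away from $\C N$. In other words, $\ker df_{x_j}$ is a line whose Euclidean angle with $\ker\partial\delta_{x_j}$ is $O(\sqrt{\delta(x_j)})$. It now suffices to take for $\alpha$ a meromorphic covector along $\phi$ with kernel $\ker df$ and with one coefficient equal to one.

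{\em Proof of the claim for $n\geq3$.} We use complex geodesics contained in a fixed point set, as in Vigu\'e \cite{Vig85}. By Lempert's theory (\cite{Lem81}, see also \cite{JP13}), for each point of $D$ and each direction there is a unique Kobayashi extremal disc $\phi\colon\D\to D$, and it has a holomorphic left inverse $\psi\colon D\to\D$. We also need the estimate \cite{Aba86, FR87}
\begin{equation}\label{kobayashi}
k_D(x,x')=-\tfrac12\log d_D(x)-\tfrac12\log d_D(x')+O(1)
\end{equation}
for the Kobayashi distance, where $d_D$ is the distance to $\partial D$. It is uniform when $|x-x'|$ is bounded below.

Let $x\in R\cap U_0$ be general. Since $n\geq3$ there is a direction in $T_xR\cap\ker\partial\delta_x$. Let $\phi$ be the extremal disc with $\phi(0)=x$ in this direction. We check that $\phi(\D)\subset U_0$ if $x$ is close to $p$.

As $x\to p$, the maps $A_x\circ\phi$ and $\psi\circ A_x^{-1}$ subconverge to a complex geodesic of $\Si$ and a left inverse. This geodesic is tangent to $\{w=1\}$ at $o$, so it lies in $\{w=1\}$. Hence, for fixed $\rho<1$, the points $\phi(\zeta)$ with $|\zeta|\leq\rho$ tend to $p$ and eventually satisfy $\delta\leq2\delta(x)$. If $x'':=\phi(\zeta)\notin U_0$, then $|\zeta|>\rho$, and with $x':=\phi(\rho\zeta/|\zeta|)$ the estimate \eqref{kobayashi} gives
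$$
k_\D(0,\rho)=k_D(x,x'')-k_D(x',x'')\leq C.
$$
The constant does not depend on $\rho$, so this is impossible for $\rho$ close to one.

Fix such an $x$, and let $b\colon\Omega\cap U_1\to D$ send a point $x'$ to the barycentre of $\Gamma_0(x')$. It fixes $R\cap U_0$ pointwise, so $b\circ\phi$ and $\phi$ have the same $1$-jet at $0$. By uniqueness $b\circ\phi=\phi$. Since $db_x$ vanishes on $\ker df_x$, the fixed points of $b$ near $x$ are exactly the points of $R$. Thus $\phi(\D)\subset R$.

Set $\alpha(\zeta):=d\psi_{\phi(\zeta)}$ and $I:=\partial\D$. By \eqref{kobayashi}, $\delta(\phi(\zeta))$ is comparable to $1-|\zeta|$. Given $|\zeta_j|\to1$, rescale $D$ at $x_j=\phi(\zeta_j)$, and rescale $\D$ at $\zeta_j$ by the factor $1-|\zeta_j|$, so that it converges to a half-plane. Then $\phi$ and $\psi$ subconverge to a complex geodesic of $\Si$ through $o$ and a left inverse $\psi_\infty$. The function $\delta_0$ is unbounded on this geodesic, which is therefore $\{z=0\}$. So $\partial\psi_\infty/\partial w\neq0$ at $o$. Undoing the rescaling, $|\alpha(\zeta_j)(n_j)|$ is bounded below, and $\alpha(\zeta_j)$ is $O(\sqrt{\delta(x_j)})$ on $\ker\partial\delta_{x_j}$. This gives \eqref{conormal}.
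\end{proof}

\begin{proof}[Proof of Theorem \ref{thmholder}]
By Theorem \ref{thmmain} the fields $(df_j)^{-1}(v)$ are holomorphic. By the maximum principle the convergence in Proposition \ref{proplimit}~a) now holds on all of $\Si$.

For $x$ near $\partial\Omega$ set $v:=\nu(f(x))$ and $Z:=(df)^{-1}(v)$. Fix $t_0>0$, independent of $x$, such that $dr(v)\geq c$ on the segment $f(x)+[0,t_0]v$. The lift of this segment starting at $x$ is an integral curve of $Z$, which we call a trajectory. All trajectories end in a fixed compact subset of $\Omega$.

Suppose that the points $x_j$ lie on trajectories, with fields $Z_j$, and that $\delta(x_j)\to0$. Then the corresponding vectors $v_j$ tend to $v=\nu(f_\infty(o))$, and the rescaled fields $s_jZ_j$ converge to $\xi(v)X$. The function $\xi(v)$ is constant along the orbits of $X$ and positive at $o$.

{\em Step 1. Limit fields have no rotation part.} For a holomorphic field $Z$ set
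$$
\Theta(Z):=\re\Big(\frac{\partial\delta(Z)}{\delta}-\frac{\dv Z}{n+1}\Big),\qquad q(Z):=\frac{\|Z\|}{\Theta(Z)},
$$
and use the same formulas on $\Si$ with $\delta_0$. These quantities pass to the limit under rescaling. On $\Si$ they are invariant under automorphisms, and $q(\xi(v)X)=q(X)$ along the orbit of $o$.

Let $X$ be positive, and let a prime denote the derivative along an orbit $\exp(tX)a$. The normal forms show that $\Theta>0$, that $\Theta\geq\sum\lambda_i/(n+1)$, and that $\|X\|\to0$ as $t\to\infty$. For complex $t$ the quantities involved depend only on $\re t$. So on a non-constant orbit, the definition of the metric and its curvature give
$$
\Theta'=-2\|X\|^2,\qquad(\log\|X\|)''\geq4\|X\|^2.
$$
Integrating the inequality up to $t=\infty$ gives $(\log\|X\|)'\leq-2\|X\|$. Hence $(\log q)'\leq2\|X\|(q-1)$, and $q'<0$ wherever $0<q<1$.

Fix $0<\eps<1$. There is $\delta_1>0$ such that a trajectory with $0<q\leq\eps/2$ at some time keeps $0<q<\eps$ for as long as it stays in $\{\delta\leq\delta_1\}$. Indeed, otherwise we rescale at the first points where $q=\eps$. In the limit $q=\eps$ at $o$, while $q\leq\eps$ on a non-trivial arc of the orbit ending at $o$. This contradicts $q'<0$. We take $\delta_1$ so small that all trajectories end in $\{\delta>\delta_1\}$.

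Suppose that some limit field has a coefficient $\lambda_i>0$. Then $q\to0$ along its orbits. So there are points $x$ on trajectories with $0<q\leq\eps/2$ and $\delta(x)$ arbitrarily small. Follow such a trajectory until $\delta=\delta_1$. The field $Z$ preserves the pull-back of the standard holomorphic volume form, so $J:=|\det df|^2\delta^{n+1}$ satisfies
$$
(\log J)'=2(n+1)\Theta(Z)\geq\frac{2(n+1)}{\eps}\|Z\|\geq\frac{n+1}{\eps}(\log\delta)'.
$$
Therefore $J(x)\leq C_\eps\,\delta(x)^{(n+1)/\eps}$. On the other hand, Cauchy's estimate for a branch of $f^{-1}$ gives $|\det df|\geq c(r\circ f)^n$, so $J\geq c\,\delta^{n+1+2n/\eta}$ by \eqref{lower}. For small $\eps$ this is a contradiction. Hence every limit field is conjugate to a multiple of $N$, and $\xi$ is constant.

{\em Step 2. Limit fields are multiples of $N$.} By Step 1 the real orbits of a limit field $X$ are geodesics ending at the unique boundary zero of $X$. Consider
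$$
A(Z):=\frac{\re\partial\delta(Z)}{\delta\,\|Z\|}\in[-1,1].
$$
The function $-\frac12\log\delta_0$ is a Busemann function of the negatively curved space $\Si$. So $A'<0$ along an orbit of $X$ wherever $|A|<1$. As in Step 1, there is $\delta_1>0$ such that a trajectory with $A\leq-3/4$ at some time keeps $A<-1/2$ while it stays in $\{\delta\leq\delta_1\}$.

If the zero of some limit field were finite, then $A\to-1$ along its orbits. Some trajectory would then have $A\leq-3/4$ at a point where $\delta$ is arbitrarily small. From there on $\delta$ would decrease, so the trajectory could not end in the fixed compact set. Thus the zero is $\infty$, and $X$ is a positive multiple of $N$.

{\em Step 3. The estimate.} For $v'\in\C^n$ the field $Y:=(df)^{-1}(v')$ commutes with every $Z$, so it is transported by the flow along trajectories. On $\Si$, the flow of $N$ divides the norm of every tangent vector by at least $2$ while $\delta_0$ is multiplied by $4$.

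Let $\eps>0$. By Step 2 and compactness there is $\delta_1>0$ with the following property. In $\{\delta\leq\delta_1\}$ the function $\delta$ increases along trajectories, and $\|Y\|$ is divided by at least $2^{1-\eps}$ while $\delta$ is multiplied by $4$. Iterating from $x$ until $\delta\geq\delta_1$, where $\|Y\|\geq c|v'|$, we obtain
$$
\|Y(x)\|\geq c\,\delta(x)^{-(1-\eps)/2}|v'|.
$$
Since $\|Y\|\leq C|Y|/\delta$, this gives $|df|\leq C\delta^{-1+(1-\eps)/2}$. The Hardy--Littlewood lemma concludes the proof.
\end{proof}

Corollary \ref{corball} is the case $\Omega=\B$ of our last statement.

\begin{corollary}
In the situation of Theorem \ref{thmmain}, suppose that $\Omega$ is contractible or that $\Omega'$ is simply connected. Then $f$ is biholomorphic.
\end{corollary}

\begin{proof}
The map $f$ is a finite covering, which settles the second case. In the first case $\Omega'$ is an aspherical manifold whose fundamental group has order $\deg(f)$. The fundamental group of an aspherical manifold is torsion-free, so $\deg(f)=1$.
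\end{proof}

\begin{thebibliography}{PSS17}

\bibitem[Aba86]{Aba86} M.~Abate, Boundary behaviour of invariant distances and complex geodesics, {\em Atti Accad. Naz. Lincei Rend.} 80 (1986), 100--106.

\bibitem[Ale74]{Ale74} H.~Alexander, Holomorphic mappings from the ball and polydisc, {\em Math. Ann.} 209 (1974), 249--256.

\bibitem[Ale77]{Ale77} H.~Alexander, Proper holomorphic mappings in $\C^n$, {\em Indiana Univ. Math. J.} 26 (1977), 137--146.

\bibitem[BB85]{BB85} E.~Bedford and S.~Bell, Boundary behavior of proper holomorphic correspondences, {\em Math. Ann.} 272 (1985), 505--518.

\bibitem[Bed84]{Bed84} E.~Bedford, Proper holomorphic mappings, {\em Bull. Amer. Math. Soc.} 10 (1984), 157--175.

\bibitem[Bel84]{Bel84} S.~Bell, Local boundary behavior of proper holomorphic mappings, {\em Proc. Sympos. Pure Math.} 41 (1984), 1--7.

\bibitem[BH26]{BH26} {\em Bi-H\"older extensions of quasi-isometries of invariant metrics}, preprint, arXiv:2612.33183.

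\bibitem[DF82]{DF82} K.~Diederich and J.~E.~Forn{\ae}ss, Proper holomorphic images of strictly pseudoconvex domains, {\em Math. Ann.} 259 (1982), 279--286.

\bibitem[FR87]{FR87} F.~Forstneri\v{c} and J.-P.~Rosay, Localization of the Kobayashi metric and the boundary continuity of proper holomorphic mappings, {\em Math. Ann.} 279 (1987), 239--252.

\bibitem[Fra89]{Fra89} S.~Frankel, Complex geometry of convex domains that cover varieties, {\em Acta Math.} 163 (1989), 109--149.

\bibitem[Gol99]{Gol99} W.~M.~Goldman, {\em Complex hyperbolic geometry}, Oxford University Press, 1999.

\bibitem[Har08]{Har08} P.~S.~Harrington, The order of plurisubharmonicity on pseudoconvex domains with Lipschitz boundaries, {\em Math. Res. Lett.} 15 (2008), 485--490.

\bibitem[JP13]{JP13} M.~Jarnicki and P.~Pflug, {\em Invariant distances and metrics in complex analysis}, 2nd ed., De Gruyter, 2013.

\bibitem[KP91]{KP91} W.~Klingenberg and S.~Pinchuk, Normal families of proper holomorphic correspondences, {\em Math. Z.} 207 (1991), 91--96.

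\bibitem[Lem81]{Lem81} L.~Lempert, La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule, {\em Bull. Soc. Math. France} 109 (1981), 427--474.

\bibitem[Pin78]{Pin78} S.~Pinchuk, Proper holomorphic maps of strictly pseudoconvex domains, {\em Dokl. Akad. Nauk SSSR} 241 (1978), 30--33.

\bibitem[PSS17]{PSS17} S.~Pinchuk, R.~Shafikov and A.~Sukhov, Some aspects of holomorphic mappings: a survey, {\em Proc. Steklov Inst. Math.} 298 (2017), 212--247.

\bibitem[PT89]{PT89} S.~Pinchuk and Sh.~Tsyganov, Smoothness of CR-mappings between strictly pseudoconvex hypersurfaces, {\em Izv. Akad. Nauk SSSR Ser. Mat.} 53 (1989), 1120--1129.

\bibitem[Rud80]{Rud80} W.~Rudin, {\em Function theory in the unit ball of $\C^n$}, Springer, 1980.

\bibitem[Rud82]{Rud82} W.~Rudin, Proper holomorphic maps and finite reflection groups, {\em Indiana Univ. Math. J.} 31 (1982), 701--720.

\bibitem[Suk20]{Suk20} A.~Sukhov, Holomorphic mappings between domains with low boundary regularity, arXiv:2003.12532.

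\bibitem[Vig85]{Vig85} J.-P.~Vigu\'e, Points fixes d'applications holomorphes dans un domaine born\'e convexe de $\C^n$, {\em Trans. Amer. Math. Soc.} 289 (1985), 345--353.

\bibitem[Zim19]{Zim19} A.~Zimmer, Characterizing strong pseudoconvexity, obstructions to biholomorphisms, and Lyapunov exponents, {\em Math. Ann.} 374 (2019), 1811--1844.

\end{thebibliography}

\end{document}
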